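\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Morse relations for Lorentzian geodesics without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
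\maketitle

\begin{abstract}
We study the geodesics between two non-conjugate points of a split Lorentzian manifold which satisfies a growth condition excluding horizons. With no convexity assumption and no bounds on the derivatives of the metric, the Morse relations hold for almost every value of the speed of light. They hold for every value when the time slices are convex in an asymptotic sense. Examples show that the exceptional set can be non-empty, and that the growth condition cannot be dropped.
\end{abstract}

\section*{Introduction}

Let $X$ be a connected manifold without boundary, and consider on $M=X\times\R$ a smooth Lorentzian metric
\begin{equation}\label{split}
h=\alpha-\beta\,dy^2 ,
\end{equation}
where $\alpha$ is a Riemannian metric on $X$ depending on $y\in\R$, and $\beta$ is a positive function on $M$. The energy functional on the paths from $z_0$ to $z_1$ is strongly indefinite, but each of its non-degenerate critical points has a relative Morse index in $\Z$. Suppose that $z_0$ and $z_1$ are non-conjugate, and let $C_k$ be the free Abelian group on the geodesics from $z_0$ to $z_1$ of index $k$, of all causal characters. We say that the \emph{Morse relations} hold if there are homomorphisms $\partial_k:C_k\to C_{k-1}$ which make $C_*$ a chain complex with the integral homology of the based loop space $\Omega(X)$. In that case
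\[
\rank C_k=\rank H_k(\Omega(X))+q_k+q_{k-1},\qquad q_k\in\N\cup\{\infty\},\quad k\in\Z .
\]

Morse theory for causal geodesics goes back to Uhlenbeck \cite{uhl75}. For arbitrary geodesics much is known in the presence of a causal Killing field: see \cite{mas94} for Morse theory in the stationary case, and \cite{cfs08,bc26} for geodesic connectedness. Warped products are treated in \cite{fs00}. For general time-dependent metrics (\ref{split}), the closest results we know are the following two. Benci, Fortunato and Masiello \cite{bfm94} proved geodesic connectedness under global bounds on the coefficients and a condition of convexity at infinity. Abbondandolo and Majer \cite{am08} proved the Morse relations when $X$ is compact, or the coefficients are suitably bounded, and all large slabs $X\times\,]-s,s[$ are convex. Convexity means that $\sgn(y)\,\partial_y\alpha\le0$ for $|y|$ large, so it forbids any expansion in the far future. It yields an a priori estimate which is linear in the energy. The computation of the homology in \cite{am08} rests on this estimate, which, as observed there, does not follow from the hypotheses of \cite{bfm94}.

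We replace convexity by a version of Uhlenbeck's growth condition, which involves no derivatives and expresses the absence of horizons:
\begin{equation}\label{growth}
\alpha/\beta\le f(y)^2\,\bar g,\qquad \int_0^{+\infty}\frac{dy}{f(y)}=\int_{-\infty}^0\frac{dy}{f(y)}=+\infty,
\end{equation}
for some Riemannian metric $\bar g$ on $X$ and some continuous function $f\ge1$. We also let the speed of light vary, by setting $h_\mu=\alpha-\mu\beta\,dy^2$ for $\mu>0$. For compact $X$ our result reads as follows.

\begin{mainthm}
Let $X$ be compact, let $\inf\beta>0$, and assume (\ref{growth}). Let $z_0,z_1\in M$.
\begin{enumerate}
\item For almost every $\mu>0$, each homotopy class of paths from $z_0$ to $z_1$ contains a geodesic of $h_\mu$, and the Morse relations hold for $h_\mu$ provided $z_0$ and $z_1$ are non-conjugate for $h_\mu$.
\item The same is true for every $\mu>0$, hence for $h$ itself, if $\partial_y\beta/\beta$ is bounded and $\sgn(y)\,\partial_y\alpha\le o(1)\,\alpha$ as $|y|\to\infty$.
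\end{enumerate}
\end{mainthm}

Theorem \ref{main} allows non-compact $X$ and weaker asymptotic conditions. It gives the Morse relations for the metrics of \cite{am08} and for those of \cite{bfm94}. It also covers inhomogeneous universes which expand forever, with scale factor as large as $|y|\log|y|$.

One might hope that (\ref{growth}) suffices for every $\mu$. This is false. In Section \ref{examples} we give metrics on $T^2\times\R$, periodic in time and arbitrarily close to the flat one, for which some homotopy classes contain no geodesic. So ``almost every'' cannot be removed in (i), and $o(1)$ cannot be replaced by a small constant in (ii). A second example shows that genericity of $\mu$ cannot be traded for genericity of the end-points. A third one shows that both statements fail for scale factors $y^\nu$ with $\nu>1$.

The proof has three ingredients. First, we replace the energy by a product functional of Jacobi--Maupertuis type, as is done for orbits of prescribed energy \cite{vg88}. Under (\ref{growth}) this functional tends to $-\infty$ in the time directions. Second, we attach homology groups to its sublevels by means of the saddle point reduction of Amann and Zehnder \cite{az80}. The construction is a variant of the cohomology theories of \cite{gg73,szu92,abb97}, arranged so that it commutes with increasing unions. This reduces the computation of the total homology to compactly supported perturbations of a product metric, where the linear estimate of \cite{am08} is available. Third, we use Struwe's monotonicity trick \cite{str88}. This usually produces a critical point at a given minimax level, possibly with a bound on its index \cite{bcjs22}. Here it is applied to the levels at which all homology classes appear and disappear, and this accounts for every geodesic.

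Our boundary operator is constructed algebraically. Unlike the one in \cite{am08}, it is not claimed to count gradient flow lines.

\section{Morse relations: an algebraic setting}\label{algebra}

In our problem the critical values may accumulate, and there may be infinitely many critical points on one level. We therefore need a substitute for induction over the critical levels. The bookkeeping is in the spirit of Morse \cite{mor40}.

Fix $a\in\R$. Order the symbols $c$ and $c+$, for real $c\ge a$, and the symbol $\infty$, by $c<c+<b<\infty$ whenever $c<b$. Let $(T_\ell)$ be a direct system of $\Z$-graded Abelian groups over this ordered set. We assume:
\begin{enumerate}
\item[(T1)] $T_a=0$, $T_c=\varinjlim_{b<c}T_b$ for $a<c\le\infty$, and $T_\infty$ is countable.
\item[(T2)] There are exact sequences $\dots\to T_{c,k}\to T_{c+,k}\to L_{c,k}\to T_{c,k-1}\to\cdots$, where each $L_{c,k}$ is free and $C_k:=\bigoplus_cL_{c,k}$ is countable.
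\item[(T3)] An element of $T_{c+}\otimes\Q$ which vanishes in $T_b\otimes\Q$ for every $b>c$ is zero.
\item[(T4)] If $c<d$ and $d\in\Q\cup\{\infty\}$, an element of $T_d$ which comes from $T_b$ for every $b\in\,]c,d[$ comes from $T_{c+}$.
\end{enumerate}

\begin{lem}\label{alg}
Under these assumptions, $C_*$ admits a boundary operator whose homology is isomorphic to $T_\infty$.
\end{lem}

\begin{proof}
Fix the degree $k$ and omit it from the notation. Let $B_c$ and $D_c$ be the cokernel and the kernel of $T_c\to T_{c+}$. The group $B_c$ is free, being a subgroup of $L_c$. Set $p=p_k=\sum_c\rank B_c$ and $q=q_k=\sum_c\rank D_c$. By (T2), $\rank C_k=p_k+q_{k-1}$. It is enough to find an exact sequence
\begin{equation}\label{pres}
0\to\Z^{(q)}\to\Z^{(p)}\to T_\infty\to0,
\end{equation}
where $\Z^{(n)}$ is free of rank $n\in\N\cup\{\infty\}$. Indeed, we can then write $C_k=\Z^{(p_k)}\oplus\Z^{(q_{k-1})}$, let $\partial_k$ vanish on the first summand, and let it inject the second one into $\Z^{(p_{k-1})}$.

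We start with an inequality. Choose subgroups $B_c'\subset B_c$ and lifts $B_c'\to T_{c+}$. Put $U_\ell=\bigoplus_{c+\le\ell}B_c'$ and $Z_\ell=\ker(U_\ell\to T_\ell)\otimes\Q$. By (T1) and (T3), $Z_a=0$, $Z_c=\bigcup_{b<c}Z_b$ for $c>a$, and $Z_{c+}=\bigcap_{b>c}Z_b$. So each non-zero element of $Z_\infty$ lies in some $Z_{c+}\setminus Z_c$, and $\dim Z_\infty=\sum_c\dim Z_{c+}/Z_c$. Moreover $Z_{c+}\subset U_c\otimes\Q$, so $Z_{c+}/Z_c$ embeds in $D_c\otimes\Q$, surjectively if $U_c\to T_c$ is onto. Hence
\begin{equation}\label{count}
\dim Z_\infty\le q,\quad\text{with equality if all the maps $U_c\to T_c$ are onto.}
\end{equation}
By (T1) and (T4), a non-zero element of $T_d$, $d\in\Q\cup\{\infty\}$, has a \emph{level}: a number $c<d$ such that it comes from $T_{c+}$ but not from $T_c$.

Suppose that $p<\infty$, and take $B'_c=B_c$. Only the finitely many $c$ with $B_c\ne0$ occur as levels. Subtracting a suitable element of $B_c$ from an element of level $c$, we obtain zero or an element of lower level. So $U_d\to T_d$ is onto for $d\in\Q\cup\{\infty\}$, and by (T1) for all real $d$. Now (\ref{count}) gives (\ref{pres}).

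If $p=q=\infty$, then (\ref{pres}) exists because $T_\infty$ is countable.

Finally, let $p=\infty$ and $q<\infty$. By (\ref{count}) with $B'_c=B_c$, the rank of $T_\infty$ is infinite. Let $I_\ell$ be the image of $T_\ell$ in $T_\infty$. Then $I_{c+}/I_c=B_c/B_c'$, where now $B_c'$ is the image of $\ker(T_{c+}\to T_\infty)$. Lifting $B_c'$ to this kernel, we get $\sum_c\rank B_c'\le q$ from (\ref{count}). The group $I_{c+}/I_c$ is the sum of a free group and a finite group with at most $\rank B_c'$ generators. So, if $G\subset T_\infty$ has finite rank, the groups $(G\cap I_{c+})/(G\cap I_c)$ are finitely generated, and all but finitely many vanish. Lifts of their generators generate $G$, by induction on the level. In particular, the torsion subgroup of $T_\infty$ is finite and has at most $q$ generators. The quotient by the torsion is free by Pontryagin's criterion: a countable torsion-free Abelian group is free if its subgroups of finite rank are free \cite[Theorem 19.1]{fuc70}. Thus $T_\infty\cong\Z^{(\infty)}\oplus\bigoplus_{i=1}^q\Z/n_i\Z$ with $n_i\ge1$, and (\ref{pres}) follows.
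\end{proof}

\section{The main result}

Let $h$ be as in (\ref{split}), and let $g=g_y=\alpha/\beta$ be the optical metric, so that $h_\mu=\beta\,(g-\mu\,dy^2)$. Inequalities between tensors are meant in the sense of quadratic forms. Our standing assumptions are:
\begin{enumerate}
\item[(b1)] $\inf\beta>0$, and for every $s>0$ the metrics $g_y$, $|y|\le s$, are bounded from below by one complete Riemannian metric on $X$;
\item[(b2)] the growth condition (\ref{growth}) holds.
\end{enumerate}
In one part of the theorem we also assume:
\begin{enumerate}
\item[(b3)] for every $s>0$ there is $C$ such that $|\partial_y\alpha|\le C\alpha$ and $|\partial_y\beta|\le C\beta$ on $X\times[-s,s]$;
\item[(b4)] there is $\theta\in[0,1]$ such that, as $|y|\to\infty$ and uniformly on $X$,
\[
\sgn(y)\,\partial_y\alpha\le o(|y|^\theta)\,\alpha,\qquad \sgn(y)\,\partial_yg\le O(|y|^{-\theta})\,g .
\]
\end{enumerate}

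Fix $z_0=(x_0,y_0)$ and $z_1=(x_1,y_1)$. We work in one homotopy class at a time. Let $\XX$ be a connected component of the Hilbert manifold of $W^{1,2}$ paths $[0,1]\to X$ from $x_0$ to $x_1$, with the Riemannian structure induced by a complete metric on $X$. Let $H=W^{1,2}_0([0,1])$, with norm $\|\eta\|=\|\eta'\|_{L^2}$. Let $\bar y$ be the affine path from $y_0$ to $y_1$, and set $\YY=\bar y+H$ and $\MM=\XX\times\YY$. A subset of $\MM$ is bounded if $x'$ and $y'$ are bounded in $L^2$ on it. Its curves then lie in a compact subset of $M$.

We call $h_\mu$ \emph{non-degenerate} if $z_0$ and $z_1$ are non-conjugate along each of its geodesics in $\MM$. The Hessian of the energy at such a geodesic is invertible, and the projection of its negative eigenspace to $H$ is a Fredholm operator \cite[Lemma 4.1]{am08}. The index of this operator is the relative Morse index. The Morse relations hold \emph{in $\MM$} if the free Abelian group on the geodesics in $\MM$, graded by this index, has a boundary operator with homology $H_*(\XX;\Z)$.

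\begin{thm}\label{main}
Assume (b1) and (b2). Let $\EE$ be the set of those $\mu>0$ for which $h_\mu$ is non-degenerate and the Morse relations in $\MM$ fail.
\begin{enumerate}
\item $\EE$ has Lebesgue measure zero.
\item If $\mu\in\EE$, there are numbers $\mu_n\le\mu$ converging to $\mu$, and geodesics $\gamma_n\in\MM$ of $h_{\mu_n}$ with bounded energy, such that $(\gamma_n)$ is unbounded in $\MM$.
\item If (b3) and (b4) hold, then $\EE$ is empty.
\end{enumerate}
\end{thm}

If $\mu\notin\EE$, then $\MM$ contains a geodesic of $h_\mu$: otherwise $h_\mu$ would be trivially non-degenerate, and $H_0(\XX)$ would vanish. Summing over the countably many homotopy classes, and taking $\theta=0$, we obtain the theorem of the introduction. By the theorems of Sard and Fubini, for almost every $z_1$ the metric $h_\mu$ is non-degenerate for almost every $\mu$.

\begin{rem}
Under the assumptions (a0)--(a4) of \cite[Theorem 2.1]{am08}, replace $y$ by $\tau(y)$ in the coefficients $\alpha$ and $\beta$. Here $\tau:\R\to[-s_0-1,s_0+1]$ is smooth, non-decreasing, the identity near $[-s_0,s_0]$, and locally constant for $|y|$ large. Convexity is preserved, so the geodesics from $z_0$ to $z_1$ stay in $X\times[-s_0,s_0]$ and are unchanged. The new metric satisfies (b1)--(b4). Hence (iii) contains the Morse relations of \cite{am08}.

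In \cite{bfm94} (see also \cite[Theorem 4.37]{cs08}), $\alpha$ is bounded below by a complete metric $g_*$, the functions $\beta$, $1/\beta$ and $\partial_y\beta$ are bounded, $|\partial_y\alpha|\le Cg_*$, and $\sgn(y)\,\partial_y\alpha\le o(1)g_*$. Then (b1)--(b4) hold with $\theta=0$ and $f=\sqrt{1+|y|}$.

The case $\theta=1$ covers, for instance, all metrics $\beta\,(g_*-dy^2)$ with $X$ compact and $\beta$ periodic in $y$.
\end{rem}

\section{A priori bounds}

Both estimates of this section are variants of those in \cite{bfm94} and \cite[Lemma 3.1]{am08}. The first one shows that (ii) implies (iii) in Theorem \ref{main}.

\begin{lem}\label{apriori}
Assume (b1), (b3) and (b4). Let $c>0$, and let $\mu$ vary in a compact subset of $]0,\infty[$. Then the geodesics of $h_\mu$ in $\MM$ with energy $E\le c$ form a bounded set.
\end{lem}

\begin{proof}
Put $p=\mu\beta y'$. Along a geodesic, $\alpha(x',x')=2E+py'$ and $2p'=-\partial_y\alpha(x',x')+(\partial_y\beta/\beta)\,py'$. Therefore
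\begin{equation}\label{peq}
p'=-\kappa_\alpha E-\tfrac12\kappa_g\,py',\qquad
\kappa_\alpha=\frac{\partial_y\alpha(\xi,\xi)}{\alpha(\xi,\xi)},\quad
\kappa_g=\frac{\partial_yg(\xi,\xi)}{g(\xi,\xi)},
\end{equation}
where $\xi=x'$, or $\xi$ is any non-zero vector if $x'=0$.

Suppose that $s=\max y=y(t_0)$ is large. Then $y'(t_0)=0$, so $E\ge0$. Let $t_1$ be the first time after $t_0$ at which $y=s-s^\theta/2$. On $[t_0,t_1]$ we have $\kappa_\alpha\le\epsilon s^\theta$ and $\kappa_g\le Cs^{-\theta}$, where $\epsilon\to0^+$ as $s\to\infty$. On a maximal subinterval where $y'<0$, the function $|p|$ starts from $0$ and satisfies
\[
|p|'\le\epsilon cs^\theta+Cs^{-\theta}|y'|\,|p|,
\]
while $\int|y'|\le s^\theta/2$. By Gronwall's lemma, $|p|\le\epsilon cs^\theta e^C$ there. Hence
\[
s^\theta/2=y(t_0)-y(t_1)\le\epsilon cs^\theta e^C/(\mu\inf\beta),
\]
which is false for large $s$. The minimum of $y$ is treated in the same way. So all our geodesics lie in a fixed slab.

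If $E<0$, then $2|E|\le py'$. Thus (b3) and (\ref{peq}) give $|p'|\le C(c+|y'||p|)$ in all cases. By Gronwall's lemma, on an interval where $y$ is monotone we have $\max|p|\le C'(1+\min|p|)$. If $y'$ vanishes somewhere, this bounds $p$ on $[0,1]$. Otherwise $y$ is monotone, and the identity
\begin{equation}\label{optical}
g(x',x')=2E/\beta+\mu y'^2
\end{equation}
bounds the optical length of $x$. By (b1) the geodesic lies in a fixed compact set. Then $p$ is bounded at a point where $y'=y_1-y_0$, and so everywhere. In both cases (b1) and (\ref{optical}) bound $y'$ and $x'$.
\end{proof}

\begin{lem}\label{ode}
Let $C,\varepsilon>0$, and let $y\in\YY$ be of class $C^2$. Assume that $|y''|\le C(y'^2+\varepsilon)$, and that $y''=0$ where $|y|>C$. Then $\|y'\|_\infty^2\le e^{4C^2}(|y_1-y_0|^2+\varepsilon)$.
\end{lem}

\begin{proof}
The derivative of $\log(y'^2+\varepsilon)$ is at most $2C|y'|$ in absolute value, and it vanishes where $|y|>C$. So this function varies by at most $4C^2$ on an interval where $y$ is monotone. Every $t\in[0,1]$ lies in such an interval containing a point where $y'$ equals $0$ or $y_1-y_0$.
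\end{proof}

\section{The product functional and its reductions}

From now on only (b1) and (b2) are assumed. We may take $f$ smooth and use $\int_0^y ds/f(s)$ as a new time coordinate. This replaces $g$ by $g/f^2$ and $\beta$ by $f^2\beta$, and it affects neither the indices nor the bounded sets. We may also rescale $\alpha$ and $\beta$ by constants. So it suffices to prove (i) and (ii) of Theorem \ref{main} when
\[
\beta\ge1,\qquad g\le\bar g,\qquad \mu\in\,]1,2[ .
\]
For $z=(x,y)\in\MM$ and a smooth function $V$ on $M$, put
\[
P_g(z)=\frac12\int_0^1g_y(x',x')\,dt,\qquad R(z)=\frac12\int_0^1y'^2\,dt,\qquad\av V(z)=\int_0^1V(z)\,dt .
\]
We shall work with
\[
J_\mu=\av\beta\,(P_g-\mu R),\qquad S=\av\beta R,\qquad\text{so that}\quad J_{\mu-\lambda}=J_\mu+\lambda S .
\]
Since $R\le S$ and $P_g\le J_\mu+\mu S$, assumption (b1) implies that
\begin{equation}\label{bounded}
\text{a set on which $J_\mu$ and $S$ are bounded above is bounded.}
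\end{equation}

Let $\FF$ be the convex set of all non-empty finite sums
\[
F=\mathrm{const}+\sum_i\av{V_i}\,Q_i,\qquad Q_i=P_{g^i}-\mu_iR,
\]
where $\inf V_i>0$, $\mu_i>0$, and $g^i\le2\bar g$ is a smooth $y$-dependent metric. Each $F\in\FF$ is smooth, and $F\to-\infty$ as $R\to\infty$, uniformly for $x$ in bounded sets. We have $DF=\sum\av{V_i}DQ_i+\sum Q_iD\av{V_i}$. So a critical point $z$ of $F$ is a smooth extremal of the Lagrangian $\frac12(\mathsf g(x',x')-my'^2)+U$, where
\begin{equation}\label{frozen}
\mathsf g=\sum\av{V_i}(z)\,g^i,\qquad m=\sum\av{V_i}(z)\,\mu_i,\qquad U=\sum Q_i(z)\,V_i .
\end{equation}
Its conserved energy has zero mean over $[0,1]$. Hence
\begin{equation}\label{EL}
\mathsf g(x',x')-my'^2=2U,\qquad my''=-\tfrac12\partial_y\mathsf g(x',x')-\partial_yU .
\end{equation}

The relative index of a non-degenerate critical point of $J_\mu$ is defined as for the energy. In this definition the negative eigenspace may be replaced by any closed subspace on which the Hessian is uniformly negative, and which has a complement on which the Hessian is uniformly positive. Indeed, these \emph{maximal negative} subspaces are the graphs of a convex set of operators from the negative to the positive eigenspace.

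\begin{lem}\label{repar}
For $z\in\MM$ let $\sigma(t)=\int_0^t\beta(z)\,ds/\av\beta(z)$. The map $\Phi(z)=z\circ\sigma^{-1}$ is a bijection from the critical points of $J_\mu$ to the geodesics of $h_\mu$ in $\MM$. It takes critical values to energies, and it preserves non-degeneracy and the relative index. Both $\Phi$ and $\Phi^{-1}$ map bounded sets to bounded sets.
\end{lem}

\begin{proof}
The map $\Phi$ is a bijection of $\MM$, whose inverse is given by the same formula with $1/\beta$ in place of $\beta$. Both maps preserve bounded sets and smooth families of smooth curves. A change of variable shows that the energy of $\Phi(z)$ is $J_\mu(z)$. So critical points correspond, and the Hessians are conjugate by the linearization $A$ of $\Phi$, first on smooth vector fields and then everywhere by density. We have $A\zeta=\zeta\circ\sigma^{-1}+\rho[\zeta]\,\Phi(z)'$, where the operator $\rho:T_z\MM\to H$ is compact, as it involves only integrals of $\zeta$. Thus the isomorphism $A$ is a compact perturbation of an isomorphism which respects the splitting $T\XX\times H$. It maps a maximal negative subspace to a maximal negative subspace, and it does not change the index of the projection to $H$.
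\end{proof}

\begin{lem}\label{ps}
If $F\in\FF$, every bounded sequence $(z_n)$ with $\|\nabla F(z_n)\|\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
We argue as in \cite[Lemma 4.3]{am08}. Along a subsequence, $z_n=(x_n,y_n)$ converges to some $(x,y)$ uniformly, and weakly in $W^{1,2}$ in a chart. Evaluate $DF(z_n)$ on $(x_n-x,0)$ and on $(0,y_n-y)$. The terms which contain no derivative of the test vector tend to zero, and these include all the terms $Q_iD\av{V_i}$. By weak convergence, and since $g^i$, $\mu_i$ and $\inf V_i$ are positive, the remaining terms give $x_n'\to x'$ and $y_n'\to y'$ in $L^2$.
\end{proof}

Let $H_N\subset H$ be spanned by $\sin(j\pi t)$, $1\le j\le N$. Then $\|\eta\|_\infty\le N^{-1/2}\|\eta\|$ for $\eta\in H_N^\perp$. On $\MM_N=\XX\times(\bar y+H_N)$ define
\[
F_N(z)=\max_{w\in H_N^\perp}F(z+w),\qquad F\in\FF .
\]
The function $w\mapsto F(z+w)$ is weakly upper semicontinuous and tends to $-\infty$, so its superlevels are weakly compact. For $z$ in a bounded set, all its maximum points lie in a ball which does not depend on $z$ and $N$. In particular, $F_N$ is continuous.

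\begin{lem}\label{reduction}
Let $F\in\FF$, let $B\subset\MM$ be bounded, and let $N$ be large.
\begin{enumerate}
\item For $z\in B\cap\MM_N$ the maximum point $w_N(z)$ is unique and non-degenerate. The function $F_N$ is smooth near $z$, and $\nabla F_N(z)=\nabla F(z+w_N(z))$. Moreover $F_N-F$ and $\nabla F_N-\nabla F$ tend to zero uniformly on $B\cap\MM_N$ as $N\to\infty$.
\item Each critical point of $F$ in $B$ has the form $z+w_N(z)$, where $z$ is a critical point of $F_N$. If the former is non-degenerate of relative index $k$, the latter is non-degenerate of Morse index $N+k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be as in (\ref{frozen}). It is bounded away from zero. On bounded sets,
\[
D_yF[\eta]=-m\int_0^1y'\eta'\,dt+O(\|\eta\|_\infty),\qquad D^2_yF[\eta,\eta]=-m\|\eta\|^2+O(\|\eta\|_\infty\|\eta\|).
\]
By the second formula, for $N$ large $F(z+\cdot)$ is uniformly concave on any fixed ball of $H_N^\perp$. So a large ball contains exactly one critical point $w_N(z)$ of this function, which is the maximum point and depends smoothly on $z$. The first formula with $\eta=w_N(z)$ gives $\|w_N(z)\|=O(N^{-1/2})$. Since $F$ and $\nabla F$ are Lipschitz in $y$ on bounded sets, (i) and the first claim of (ii) follow.

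At a critical point, the Hessian of $F$ is the direct sum of the Hessian of $F_N$, lifted to the graph of $Dw_N$, and a uniformly negative form on $H_N^\perp$. If $V$ is the lifted negative eigenspace of the Hessian of $F_N$, then $V\oplus H_N^\perp$ is maximal negative. Its projection to $H$ has index $\dim V-N$.
\end{proof}

\section{Homology groups and a deformation lemma}

Call $A\subset\MM$ \emph{admissible} if $(\XX_0\times\YY)\setminus A$ is bounded for every bounded $\XX_0\subset\XX$, and put
\[
A_N=\{z\in\MM_N\mid z+H_N^\perp\subset A\}.
\]
Writing $\MM_{N+1}=\MM_N\times\R$, we have $A_N\times\R\subset A_{N+1}$. Let $B\subset A$ be admissible, and let $u$ be a relative singular cycle of $(A_N,B_N)$. For $\rho$ large, the product of the support of $u$ with $\{|t|\ge\rho\}$ lies in $B_{N+1}$. So $u\times[-\rho,\rho]$ is a relative cycle of $(A_{N+1},B_{N+1})$, whose class depends only on that of $u$. Using these homomorphisms, we define
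\[
\HH_k(A,B)=\varinjlim_NH_{N+k}(A_N,B_N;\Z),\qquad k\in\Z .
\]
The homomorphisms commute with inclusions and with the boundary maps of admissible triples. Hence each admissible triple has a long exact sequence.

Call a set \emph{basic} if it is $\MM$ or a finite intersection of sets $\{F<0\}$ with $F\in\FF$. Basic sets are admissible, and $\{F<0\}_N=\{F_N<0\}$ is open. If $A$ and $B$ are basic, then $\HH_*(A,B)$ is countable, because $A_N$ and $B_N$ are separable manifolds. If $(W^j)$ is an increasing sequence of basic sets which covers an admissible set $A$, then
\begin{equation}\label{cont}
\HH_*(A,B)=\varinjlim_j\HH_*(A\cap W^j,B\cap W^j).
\end{equation}
Indeed, for $z\in A_N$ the sets $(z+H_N^\perp)\setminus W^j$ are weakly compact and decrease to the empty set, so one of them is empty. Thus the open sets $W^j_N$ cover $A_N$, and (\ref{cont}) holds because singular chains have compact support.

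For $G\in\FF$ we write $G^c=\{G<c\}$. We denote by $G^{c+}$ the union of $G^c$ and the set of critical points of $G$ at level $c$.

\begin{lem}\label{local}
If $h_\mu$ is non-degenerate, $\HH_k(J_\mu^{c+},J_\mu^c)$ is the free Abelian group on the critical points of $J_\mu$ of level $c$ and relative index $k$.
\end{lem}

\begin{proof}
Put $G=J_\mu$. Let $K$ be the set of critical points of level $c$ whose first component lies in a given bounded set. It is bounded, hence finite by Lemma \ref{ps}. Since chains have compact support, it suffices to compute $\HH_*(G^c\cup K,G^c)$. For $N$ large, $(G^c\cup K)_N$ is the union of $\{G_N<c\}$ and the projection of $K$. By Lemma \ref{reduction} and the Morse lemma, its homology relative to $\{G_N<c\}$ is free, with one generator of degree $N+k$ for each point of $K$ of index $k$. This generator is represented by any embedded $(N+k)$-disc through the critical point on which $G_N$ has a non-degenerate maximum there and is less than $c$ elsewhere. The product of such a disc with a long interval is a disc of the same kind for $G_{N+1}$. So generators are mapped to generators.
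\end{proof}

\begin{lem}\label{deform}
Let $G,F^1,\dots,F^n\in\FF$ and $c\in\R$. Set $W=\bigcap_i\{F^i<0\}$ and $D=\{G\ge c\}\cap\bigcap_i\{F^i\le0\}$. Assume that:
\begin{enumerate}
\item $D$ is bounded;
\item if $z\in D\setminus W$, no convex combination of $\nabla G(z)$ and of the vectors $\nabla F^i(z)$ with $F^i(z)=0$ vanishes;
\item the critical points of $G$ in $D$ are non-degenerate and have level $c$.
\end{enumerate}
Then $\HH_*(W,W\cap G^{c+})=0$.
\end{lem}

\begin{proof}
Let $D(N)=\{G_N\ge c\}\cap\bigcap_i\{F^i_N\le0\}$. If $z\in D(N)$, the maximum points of $G$ on $z+H_N^\perp$ lie in $D$. So the sets $D(N)$ lie in a fixed bounded set, and Lemma \ref{reduction} applies near them. By Lemma \ref{ps}, $G_N$ satisfies the Palais--Smale condition on $D(N)$ for $N$ large. Its critical points there are non-degenerate and have level $c$.

There is $\delta>0$ with the following property for all large $N$: if $z\in D(N)$ and the set $I(z)=\{i\mid F^i_N(z)\ge-\delta\}$ is not empty, every convex combination of $\nabla G_N(z)$ and the $\nabla F_N^i(z)$, $i\in I(z)$, has norm at least $\delta$. Otherwise take counterexamples with $\delta\to0$ and $N\to\infty$. We may assume that $I(z)$ is fixed and that the coefficients converge. By Lemma \ref{reduction}, these points form a bounded Palais--Smale sequence of a fixed convex combination of $G$ and the $F^i$. A limit point contradicts (ii).

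At a point $z\in D(N)$ with $I(z)\ne\emptyset$, take the unit vector opposite to the shortest of these convex combinations. It decreases $G_N$ and the $F^i_N$, $i\in I(z)$, at rate at least $\delta$. Where $I(z)=\emptyset$, take $-\nabla G_N$. A partition of unity gives a bounded, locally Lipschitz vector field $v$ near $D(N)$, equal to $-\nabla G_N$ near the critical points, such that
\[
DG_N[v]\le-\min\{\delta/2,\|\nabla G_N\|^2\},\qquad DF^i_N[v]<0\ \text{ where }F_N^i\ge-\delta .
\]
An orbit of $v$ which starts in $W_N\cap D(N)$ stays in $W_N$, and it exists as long as $G_N\ge c$. The usual deformation argument of Morse theory \cite[Chapter I, \S3]{cha93} therefore applies inside $W_N$. It moves each compact subset of $W_N$ into the union of $W_N\cap\{G_N<c\}$ and the critical points of level $c$ in $W_N$, by a homotopy which preserves this union. The union is $(W\cap G^{c+})_N$, so the relative homology vanishes for all large $N$.
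\end{proof}

\section{The homology of the sublevels of $J_\mu$}

By (b1), the causal curves of $g-2\,dy^2$ from $z_0$ to $z_1$ lie in a non-empty compact set $K\subset M$. Let $\beta_K=\max_K\beta$, fix a number $a<-2\beta_K^2|y_1-y_0|^2$, and set
\[
\NN=\{P_{\bar g}-R<a\}.
\]
Then $\NN\subset J_\mu^a$ for all $\mu\ge1$. The set $\NN_N$ is the complement of a closed disc bundle in $\XX\times(\bar y+H_N)$, so
\begin{equation}\label{thom}
\HH_*(\MM,\NN)\cong H_*(\XX).
\end{equation}
We shall apply Lemma \ref{alg} to the groups $T_\ell=\HH_*(J_\mu^\ell,\NN)$, where $J_\mu^\infty=\MM$.

\begin{lem}\label{causal}
Let $\mu\in[1,2]$, let $g'\ge g$ and $1/2\le V\le\beta$, and put $Q=P_{g'}-\mu R$. At every critical point of $\av VQ$ we have $\av\beta Q>a$. In particular, all critical values of $J_\mu$ exceed $a$.
\end{lem}

\begin{proof}
We may assume that $Q<0$. As in Lemma \ref{repar}, the critical point is a reparametrized timelike geodesic of $V(g'-\mu\,dy^2)$, of energy $\av VQ$. It lies in $K$, and its length is at most $\sqrt{2\beta_K}\,|y_1-y_0|$. Hence $\av VQ\ge-\beta_K|y_1-y_0|^2$. Since $\av\beta\le\beta_K\le2\beta_K\av V$, the claim follows.
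\end{proof}

The next lemma says that no homology is hidden at very negative levels.

\begin{lem}\label{key}
For $\mu\in[1,2]$ we have $\HH_*(J_\mu^a,\NN)=0$.
\end{lem}

\begin{proof}
For a smooth function $\chi:M\to[0,1]$ put
\[
g_\chi=\chi g+(1-\chi)\mu\bar g,\qquad\beta_\chi=\chi\beta+(1-\chi)/\mu,\qquad Q_\chi=P_{g_\chi}-\mu R,\qquad F_\chi=\av{\beta_\chi}Q_\chi .
\]
As $\chi$ increases, $g_\chi$ decreases and $\beta_\chi$ increases. Since $a<0$, the sets $A_\chi=\{F_\chi<a\}$ increase with $\chi$, from $A_0=\NN$ to $A_1=J^a_\mu$. Choose an increasing sequence of compactly supported functions $\chi$, eventually equal to $1$ on each compact set. The corresponding sets $A_\chi$ cover $J_\mu^a$. By (\ref{cont}), it suffices to show that $\HH_*(A_\chi,A_0)=0$ for a fixed $\chi$ with compact support. By the exact sequences of triples, it suffices to prove that
\begin{equation}\label{step}
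\HH_*(A_{s\chi},A_{s'\chi})=0\qquad\text{for }0\le s'\le s\le1,\quad s-s'\le\delta,
\end{equation}
for some $\delta>0$. Below, $C$ denotes constants which may depend on $\chi$, but not on $s$, $s'$, $\delta$.

Let $\Sigma=\{F_{s\chi}\le a\le F_{s'\chi}\}$. On $\Sigma$ we have $Q_{s\chi}<0$, and $Q_{s'\chi}\ge2a$ because $\beta_{s'\chi}\ge1/2$. Also $g_{s\chi}\le g_{s'\chi}\le(1+C\delta)g_{s\chi}$. Therefore
\begin{equation}\label{nearnull}
P_g\le2R,\qquad 2a-C\delta R\le Q_{s\chi}\le Q_{s'\chi}\le C\delta R\qquad\text{on }\Sigma .
\end{equation}
Let $\tilde Q=Q_{s\chi}+\sqrt\delta\,R$, which belongs to $\FF$ for $\delta$ small. We claim that, for $\delta$ small, no convex combination of $F_{s\chi}$, $F_{s'\chi}$ and $\tilde Q$ has a critical point in $\Sigma$.

Let $z$ be such a critical point, and use the notation (\ref{frozen}). We have $1/C\le m\le C$ and $|\partial_y\mathsf g|\le C\mathsf g$. By (\ref{nearnull}), $|U|+|\partial_yU|\le C\varepsilon$, where $\varepsilon=1+\sqrt\delta\,R(z)$. Both $\partial_y\mathsf g$ and $\partial_yU$ vanish outside the support of $\chi$. So (\ref{EL}) and Lemma \ref{ode} give $R(z)\le C(1+\sqrt\delta\,R(z))$. For $\delta$ small this bounds $R(z)$, and then $z$ lies in a fixed bounded set by (\ref{nearnull}).

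If the claim failed along a sequence $\delta\to0$, Lemma \ref{ps} would thus give numbers $s,\tau\in[0,1]$ and a critical point $z$ of
\[
\tau F_{s\chi}+(1-\tau)Q_{s\chi}=\av{\tau\beta_{s\chi}+1-\tau}\,Q_{s\chi}
\]
with $F_{s\chi}(z)\le a$. Then $\av\beta Q_{s\chi}\le a$ at $z$, contradicting Lemma \ref{causal}. The claim is proved.

Now apply Lemma \ref{deform} with $G=F_{s'\chi}$, $c=a$ and $W=A_{s\chi}\cap\{\tilde Q<j\}$. Here $D=\Sigma\cap\{\tilde Q\le j\}$. On this set $(\sqrt\delta-C\delta)R\le j-2a$ by (\ref{nearnull}), so $D$ is bounded. The other two assumptions hold by the claim, which also shows that $G$ has no critical points in $D$. Hence $\HH_*(W,W\cap A_{s'\chi})=0$. Letting $j\to\infty$ and using (\ref{cont}), we obtain (\ref{step}).
\end{proof}

Let $h_\mu$ be non-degenerate. Then (T1) follows from Lemma \ref{key} and (\ref{cont}), and (T2) follows from Lemma \ref{local}. By Lemmas \ref{repar} and \ref{causal}, $C_k$ is the free Abelian group on all the geodesics in $\MM$ of index $k$. It is countable, since each bounded set contains finitely many of them. In view of (\ref{thom}) and Lemma \ref{alg},
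\begin{equation}\label{criterion}
\mu\notin\EE\quad\text{as soon as (T3) and (T4) hold.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
Let $h_\mu$ be non-degenerate, and suppose that there is no sequence as in (ii). By Lemmas \ref{repar} and \ref{ps}, every sequence of critical points of $J_{\mu_n}$ with bounded values, where $\mu_n\le\mu$ and $\mu_n\to\mu$, has a subsequence converging to a critical point of $J_\mu$. In particular, the critical values of $J_\mu$ form a closed discrete set.

Given $c\ge a$, take any $b>c$ such that $]c,b]$ contains no critical value. We apply Lemma \ref{deform} with $G=J_\mu$ and $W=J_{\mu-\lambda}^b$, for $\lambda>0$ small. On $D$ we have $S\le(b-c)/\lambda$, so $D$ is bounded by (\ref{bounded}). Suppose that assumption (ii) of that lemma fails along a sequence $\lambda\to0$. Then we find critical points of functionals $J_\nu$, $\nu\in[\mu-\lambda,\mu]$, at which $c\le J_\mu\le J_\nu\le J_{\mu-\lambda}=b$. They accumulate at a critical point of $J_\mu$ of level $b$, which is impossible. So $\HH_*(W,W\cap J_\mu^{c+})=0$ for $\lambda$ small, and (\ref{cont}) gives $\HH_*(J_\mu^b,J_\mu^{c+})=0$.

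Thus $T_{c+}\to T_b$ is an isomorphism for all $b>c$ close to $c$. This implies (T3) and (T4), so $\mu\notin\EE$. This proves (ii), and (iii) follows from Lemma \ref{apriori}.
\end{proof}

For part (i) we use the sets
\[
W(\lambda,r)=J_{\mu-\lambda}^{c+\lambda r}=\{J_\mu-c<\lambda(r-S)\},\qquad0<\lambda<\mu-1,\quad r>0 .
\]
They contain $\NN$, and their part above the level $c$ of $J_\mu$ is bounded uniformly in $\lambda$.

\begin{lem}\label{wedge}
Let $h_\mu$ be non-degenerate and let $c\ge a$. Let $I\subset\,]0,\infty[$ be a compact interval which contains no value of $S$ at a critical point of $J_\mu$ of level $c$. If $\lambda$ is small enough, then for every $r\in I$:
\begin{enumerate}
\item the critical points of $J_\mu$ in $\{J_\mu\ge c\}\cap\{J_{\mu-\lambda}\le c+\lambda r\}$ have level $c$;
\item no $J_\nu$ with $\nu\in[\mu-\lambda,\mu]$ has a critical point in $\{J_\mu\ge c\}\cap\{J_{\mu-\lambda}=c+\lambda r\}$.
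\end{enumerate}
\end{lem}

\begin{proof}
On the set in (i) we have $S\le r$ and $J_\mu\le c+\lambda r$. So it lies in a fixed bounded set, which contains finitely many critical points of $J_\mu$. This gives (i).

Suppose that (ii) fails for $\lambda_n\to0$, $r_n\to r\in I$, $\nu_n$ and points $z_n$. By Lemma \ref{ps} we may assume that $z_n$ converges to a critical point $z$ of $J_\mu$ of level $c$. Since $z$ is non-degenerate and $\|\nabla J_\mu(z_n)\|=O(\lambda_n)$, the distance from $z_n$ to $z$ is $O(\lambda_n)$. Hence
\[
\lambda_n(r_n-S(z_n))=J_\mu(z_n)-c=O(\lambda_n^2).
\]
So $S(z)=r\in I$, a contradiction.
\end{proof}

For given $\mu$ and $c$, we call $W(\lambda,r)$ a \emph{wedge} if (i) and (ii) hold. There are intervals $I$ as above, with non-empty interior, arbitrarily far to the right, because only finitely many critical points of level $c$ lie in each set $\{S\le r\}$. Convex combinations of the functionals $J_\nu$ are again of the form $J_\nu$. So Lemma \ref{deform} shows that the inclusion induces an isomorphism
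\begin{equation}\label{wedgeiso}
\HH_*(W\cap J_\mu^{c+},\NN)\cong\HH_*(W,\NN)
\end{equation}
whenever $W$ is a wedge or an intersection of two wedges.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Write $\HH(A)=\HH_*(A,\NN)$ and $\HH_\Q(A)=\HH(A)\otimes\Q$. Let $\mu'\in\,]1,2[$ be rational, and let $d\in\Q\cup\{\infty\}$, $d>a$. For $u\in\HH(J^d_{\mu'})$, $v\in\HH_\Q(J^d_{\mu'})$ and $\nu\in[\mu',2]$, define
\begin{align*}
\varphi_u(\nu)&=\inf\{b\in[a,d]\mid\text{the image of $u$ in $\HH(J_\nu^d)$ comes from $\HH(J_\nu^b)$}\},\\
\psi_v(\nu)&=\inf\{b\ge a\mid\text{$v$ comes from a class in $\HH_\Q(J_{\mu'}^d\cap J_\nu^b)$ which vanishes in $\HH_\Q(J_\nu^b)$}\}.
\end{align*}
Each of these conditions persists when $b$ or $\nu$ increases. So we have countably many non-increasing functions with values in $[a,\infty]$. For almost every $\mu\in\,]1,2[$, each of them which is defined near $\mu$ and finite at $\mu$ is differentiable at $\mu$. Fix such a $\mu$, assume that $h_\mu$ is non-degenerate, and let $c\ge a$. If $\omega$ is one of these functions, with $\mu'<\mu$ and $\omega(\mu)\le c$, then by Lemma \ref{wedge} there is $r>|\omega'(\mu)|$ such that
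\begin{equation}\label{struwe}
\omega(\mu-\lambda)<c+\lambda r\quad\text{and $W(\lambda,r)$ is a wedge, for all small }\lambda>0 .
\end{equation}

We check (T4). Let $\bar u\in T_d$ come from $T_b$ for every $b\in\,]c,d[$. By (\ref{cont}), $\bar u$ is the image of a class $u\in\HH(J_{\mu'}^d)$, for some rational $\mu'<\mu$. Then $\varphi_u(\mu)\le c$. By (\ref{struwe}), the image of $u$ in $\HH(J^d_{\mu-\lambda})$ comes from $\HH(W)$ for a wedge $W=W(\lambda,r)$ with $c+\lambda r<d$. By (\ref{wedgeiso}), $\bar u$ comes from $\HH(W\cap J_\mu^{c+})$, and so from $T_{c+}$.

We check (T3). Let $\bar v\in T_{c+}\otimes\Q$ vanish in $T_b\otimes\Q$ for every $b>c$. Represent it by a chain with compact support $\Gamma\subset(J_\mu^{c+})_N$. The set $(\Gamma+H_N^\perp)\setminus\NN$ is bounded. So $\Gamma+H_N^\perp\subset W(\lambda,r)$ for all $\lambda$, once $r$ exceeds the supremum of $S$ on this set. By Lemma \ref{wedge} we can choose such a wedge $W=J_{\mu'}^d$ with $\mu'$ and $d$ rational. Then $\bar v$ comes from a class $v_0\in\HH_\Q(W\cap J_\mu^{c+})$. Let $v$ be the image of $v_0$ in $\HH_\Q(W)$. The assumption on $\bar v$ gives $\psi_v(\mu)\le c$.

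By (\ref{struwe}) there are a wedge $W'$ and a class in $\HH_\Q(W\cap W')$ which maps to $v$ in $\HH_\Q(W)$ and to zero in $\HH_\Q(W')$. Apply (\ref{wedgeiso}) to $W\cap W'$, $W$ and $W'$. We obtain a class in $\HH_\Q(W\cap W'\cap J_\mu^{c+})$ which maps to $v_0$, and which vanishes in $\HH_\Q(W'\cap J_\mu^{c+})$. Its image in $T_{c+}\otimes\Q$ is therefore both $\bar v$ and zero.

By (\ref{criterion}), $\mu\notin\EE$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Three examples}\label{examples}

In these examples $X$ is a torus, with coordinates of period $2\pi$. We compute in the universal cover, where the choice of end-points fixes a homotopy class. If the class contains no geodesic of $h_\mu$, then $\mu\in\EE$.

\begin{ex}[The exceptional set can be non-empty]
For $\epsilon>0$ consider on $T^2\times\R$ the metric
\[
h=\phi(x-y)^2\,(dx^2+d\vartheta^2)-dy^2,\qquad\phi(\xi)=e^{-\epsilon\sin\xi}.
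\]
It satisfies (b1), (b2) with $f=1$, and (b3), and $|\partial_y\alpha|\le2\epsilon\alpha$. We claim that no geodesic joins $(x,\vartheta,y)=(0,0,0)$ to $(0,L,0)$ if $L\ge\pi/\epsilon$.

Since $\partial_x+\partial_y$ is a Killing field, $p=\phi^2x'-y'$ is constant along such a geodesic. The function $\xi=x-y$ satisfies
\[
\phi(\xi)^2\xi'=p+(1-\phi(\xi)^2)\,y' .
\]
So $\xi'=p$ at every zero of $\xi$. As $\xi(0)=\xi(1)=0$, this forces $p=0$, and then $\xi\equiv0$ by uniqueness. Hence $\phi=1$, $x'=y'$ and $\vartheta'=L$, and the equation for $y$ becomes $y''=-\epsilon(y'^2+L^2)$. Thus $\arctan(y'/L)$ decreases by $\epsilon L\ge\pi$ on $[0,1]$, which is impossible.
\end{ex}

\begin{ex}[Generic end-points do not suffice]
On $\{(u,v,\vartheta)\in\R^3\mid v<0\}$ let
\[
h=(2-\sin u)\,(2\,du\,dv+\rho(v)^2du^2+d\vartheta^2),\qquad\rho(v)=\tanh|v| .
\]
In coordinates with $dx=du+dv/\rho^2$ and $dy=dv/\rho$, this is the metric $(2-\sin u)(\rho^2dx^2+d\vartheta^2-dy^2)$ on $\R^2\times\R$. It descends to $T^2\times\R$ and satisfies (b1)--(b3). We claim that no point near $(u,v,\vartheta)=(0,-1,0)$ is joined by a geodesic to a point near $(0,-1,6)$.

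Otherwise there is a sequence of geodesics whose end-points converge to these two points. Parametrize them as critical points of $J_1$. By (\ref{frozen}) and (\ref{EL}), each of them satisfies, for some constant $\varepsilon$,
\begin{gather*}
u''=\rho\,\partial_v\rho\;u'^2,\qquad(v'+\rho^2u')'=-\varepsilon\cos u,\qquad\vartheta''=0,\\
u'v'+\tfrac12\rho^2u'^2+\tfrac12\vartheta'^2=\varepsilon\,(2-\sin u).
\end{gather*}
By the first equation, either $u'\equiv0$, or $u'$ never vanishes and $|(\log|u'|)'|\le|u'|$. So $u$ and $u'$ tend to zero uniformly. The function $v'+\rho^2u'$ has mean $o(1)$, so the second equation gives $|v'|\le|\varepsilon|+o(1)$. The last equation now reads $(2+o(1))\varepsilon=18+o(1)$, whence $\varepsilon\to9$. Therefore $v(t)\to-1+\frac92t(1-t)$. This is positive at $t=1/2$, contradicting $v<0$.
\end{ex}

\begin{ex}[The growth condition cannot be dropped]
This example is of a known type, see \cite{fs00}. On $S^1\times\R$ let $h=\phi(y)^2dx^2-dy^2$, where $\phi>1$, $\phi'>0$, and $\phi(y)=y^\nu$ for large positive $y$. Assumptions (b1), (b3) and (b4) hold for all $\nu>0$, and (b2) holds exactly when $\nu\le1$.

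Along a geodesic of $h_\mu$ from $(0,0)$ to $(L,0)$, $L>0$, the function $y$ is strictly concave. If $s$ is its maximum, the conservation of $\phi^2x'$ and of the energy gives
\[
L=2\sqrt\mu\int_0^s\frac{dy}{\phi(y)\sqrt{1-\phi(y)^2/\phi(s)^2}} .
\]
The integral is continuous in $s$ and tends to zero as $s\to0$. If $\nu>1$, it tends to $\int_0^\infty dy/\phi<\infty$ as $s\to\infty$, so it is bounded. For $L$ large, $\EE$ then contains the whole interval $]0,2]$.
\end{ex}

\end{document}
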